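# Enumerating the shapes of rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *shape* of a rational map is the graph obtained by pulling back a Jordan curve through its critical values. Thurston proved that the shapes of generic maps are exactly the balanced 4-valent planar graphs. This paper determines how many there are in each degree $d$.

We show that counting shapes is equivalent to extracting leading terms from characters of the symmetric groups, and we derive and solve a functional equation for these terms. This gives the generating function for arbitrary multiplicities of the critical points. In the generic case we find a closed form for the number $a_d$ of rooted shapes, and we prove that
$$a_d\sim\frac{\pi^2}{128}\,\frac{(8/\pi)^{4d}}{d^3(\log d)^2}.$$

The same numbers count the planar maps that are unions of two edge-disjoint spanning trees.

*Mathematics Subject Classification:* 05A15, 05A16, 05C10, 20C30, 57M12.

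## 1. Introduction

Let $f$ be a rational map of degree $d\ge2$, and let $\gamma$ be an oriented Jordan curve through its critical values. The preimage $f^{-1}(\gamma)$ is an oriented graph on the sphere whose vertices are the critical points. In 2010 Thurston characterized the graphs that occur when $f$ has $2d-2$ distinct critical values, and he called them *balanced*. His theorem is presented, with examples of small degree, by Koch and Tan [9]. Tomasini [14] and Nascimento [10] gave characterizations for arbitrary branched coverings.

These results leave open how many shapes exist. To our knowledge, neither a formula nor the growth rate was known. Hurwitz numbers do not give the answer, because the number of coverings with a given shape varies with the shape. The classical recursions for planar maps do not apply directly either, because balance is a condition on all directed cycles.

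We consider two versions of the question. The *generic problem* asks for the number $a_d$ of rooted 4-valent balanced graphs of degree $d$. The *complete problem* allows all vertex degrees and keeps track of them.

Section 2 rewrites balance as a marriage condition. The same condition appears in the formula of Dołęga, Féray and Śniady [3] for Kerov polynomials, and in Section 3 we use this to obtain a functional equation. Section 4 solves both problems exactly (Theorems 4.1 and 4.2). Section 5 gives the asymptotics of $a_d$ (Theorem 5.1), and Section 6 treats unrooted shapes and unions of two trees.

The product over the sheets of a covering used in Section 4 resembles a device of Kazakov, Staudacher and Wynter [7] for characters of large rank. Inverted hypergeometric series with logarithmic asymptotics were found for other families of maps by Bousquet-Mélou and Courtiel [1] and by Bousquet-Mélou and Elvey Price [2].

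## 2. Background and Definitions

### 2.1. Balanced Graphs

A *diagram* is a connected graph in the oriented sphere whose vertex degrees are even and at least 4, with its faces coloured alternately blue and white. Each edge is oriented so that blue lies on its left. Diagrams are taken up to homeomorphisms preserving orientation and colours. A diagram is *rooted* if one edge is marked.

**Definition.** A diagram is *balanced of degree $d$* if

1. it has $d$ blue faces and $d$ white faces, and
2. every directed simple closed curve in it has more blue than white faces on its left side.

Thurston also requires the faces to be Jordan domains. We show below that this is automatic. If the vertices have degrees $2k_1,\dots,2k_\ell$, then Euler's formula gives $\sum(k_i-1)=2d-2$. The generating function of the complete problem is
$$A=q+\sum_\Gamma q^{d}\,t_{k_1}\cdots t_{k_\ell},$$
where $\Gamma$ runs over the rooted balanced diagrams. The term $q$ stands for degree one, and we set $a_1=1$.

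### 2.2. Alternative Combinatorial Description

For a set $B$ of faces, let $N(B)$ be the set of faces sharing an edge with a face of $B$.

**Proposition 2.1.** *A diagram with $d$ faces of each colour is balanced if and only if*
$$|N(B)|>|B|\quad\text{for every nonempty proper set $B$ of white faces.}\tag{H}$$
*Condition (H) is symmetric in the two colours, and it implies that all faces are Jordan domains.*

*Proof.* Assume (H), and let $B$ be the set of white faces to the left of a directed simple closed curve. Then $B$ is a proper subset, and $N(B)$ also lies on the left. If $B$ is empty, there is still a blue face on the left. Condition 2 follows.

Conversely, let the diagram be balanced, and regard $B\cup N(B)$ as a 2-chain. Its boundary is a nonempty sum of positively oriented edges, so it splits into $r\ge1$ directed simple closed curves. The chain is the sum of their left sides plus a multiple of the whole sphere. The excess of blue over white faces is additive and vanishes on the sphere. Hence $|N(B)|-|B|\ge r$.

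For the symmetry, let $C$ be a nonempty proper set of blue faces. Apply (H) to the white faces outside $N(C)$, if there are any. This gives $|N(C)|>|C|$.

Finally, suppose that a face, say blue, meets a vertex twice. A closed curve through this face and vertex has white faces on both sides. By (H), each side contains at least as many of the other blue faces as it has white faces. Adding gives $d-1\ge d$, a contradiction. ∎

### 2.3. Young Diagrams

We recall some standard facts; see [6] and [8]. Let $\lambda$ be a Young diagram with $n$ boxes, and let $V_\lambda$ be the irreducible representation of $S_n$, of dimension $\dim\lambda$. We identify a box that can be added to $\lambda$ with its content $x$, and a box that can be removed with its content $y$. Then
$$H(z):=\frac{\prod_x(z-x)}{\prod_y(z-y)}=z-\sum_y\frac{\nu(y)}{z-y},\qquad \nu(y)=\frac{n\dim(\lambda-y)}{\dim\lambda}.\tag{1}$$
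The functions $p_k=\sum x^k-\sum y^k$ and the *free cumulants* $R_k$ satisfy
$$H=z\exp\Big(-\sum_{k\ge2}\frac{p_k}{kz^k}\Big),\qquad z=H+\sum_{k\ge2}R_kH^{1-k},\qquad R_2=n.$$
They generate the polynomial algebra $\Lambda=\mathbb Q[p_2,p_3,\dots]=\mathbb Q[R_2,R_3,\dots]$, graded by $\deg p_k=\deg R_k=k$.

A nonzero element of $\Lambda$ cannot vanish on all diagrams with more than a given number of addable boxes. Indeed, the diagrams with $r$ addable boxes correspond to the interlacing integer sequences with $\sum x=\sum y$. These are Zariski dense in that hyperplane, and $p_2,\dots,p_r$ are algebraically independent on it by Vandermonde's determinant.

We will use the *specialization* $R_2=q$, $R_3=R_4=\dots=0$. Under it,
$$H(z)=\frac{z+\sqrt{z^2-4q}}2=\exp\int\log(z-x)\,d\tau(x),\tag{2}$$
where $\tau$ is the arcsine law on $[-2\sqrt q,2\sqrt q]$. Its odd moments vanish, and its even moments are $\binom{2i}{i}q^i$.

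## 3. Setup of the Character Problem

### 3.1. Balanced Graphs as Leading Coefficients

Put $u_1=1$ and $u_k=-t_k$ for $k\ge2$. Give a permutation the weight $\operatorname{wt}(\sigma)=\prod u_{|c|}$, where $c$ runs over its cycles. The central element $\sum_{\sigma\in S_n}\operatorname{wt}(\sigma)\sigma$ acts on $V_\lambda$ by a scalar $Z(\lambda)$. Write
$$\log Z=\sum_\mu\kappa_\mu\frac{u_\mu}{z_\mu}.$$
Here $\mu=(k_1,\dots,k_\ell)$ runs over the nonempty partitions with parts at least 2, and $u_\mu=\prod u_{k_i}$. We fix a permutation $\pi_\mu\in S_{|\mu|}$ of type $\mu$, and $z_\mu$ is the order of its centralizer. Up to sign, the $\kappa_\mu$ are the generalized Kerov polynomials of [13]. We need the following part of their combinatorial interpretation.

**Theorem 3.1 (Dołęga, Féray, Śniady [3]).** *Each $\kappa_\mu$ belongs to $\Lambda$. Consider the pairs $(\sigma_1,\sigma_2)$ with $\sigma_1\sigma_2=\pi_\mu$ that generate a transitive subgroup of $S_{|\mu|}$.*

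1. *A monomial of degree $e$ in the free cumulants occurs in $\kappa_\mu$ only if some such pair has $e$ cycles in total.*
2. *The coefficient of $R_2^d$ in $(-1)^{\ell-1}\kappa_\mu$ is the number of such pairs in which each $\sigma_i$ has $d$ cycles, and every nonempty proper set $B$ of cycles of $\sigma_2$ meets more than $|B|$ cycles of $\sigma_1$.*

A transitive pair encodes a face-bicoloured map with labelled edges. Its faces are the cycles of $\sigma_1$ and $\sigma_2$, and its vertices have degrees $2k_i$. By Euler's formula it has at most $|\mu|-\ell+2$ faces, with equality exactly on the sphere.

Set $\deg u_k=1-k$. It follows that all terms of $\log Z$ have degree at most 2. Let $F$ be the part of degree 2.

By Proposition 2.1, the planar pairs in part 2 of the theorem are the labelled balanced diagrams. Their number is $z_\mu/|\mu|$ times the number of rooted ones. Therefore, after specialization,
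$$A=q-\sum_{k\ge2}ku_k\frac{\partial F}{\partial u_k}.\tag{3}$$

### 3.2. Recursion Equations and Generating Functions

We first find how $Z$ changes when a box is added. Let $J_k^{(n+1)}$ be the weighted sum of those $\sigma\in S_{n+1}$ in which $n+1$ lies in a $k$-cycle, with the weight of that cycle omitted. This element commutes with $S_n$. It therefore acts on the unique copy of $V_\lambda$ in $V_{\lambda+x}$ by a scalar $J_k(\lambda,x)$, and
$$J_1(\lambda,x)=Z(\lambda),\qquad Z(\lambda+x)=\sum_{k\ge1}u_kJ_k(\lambda,x).$$

**Lemma 3.1.** $\displaystyle J_{k+1}(\lambda,x)=\sum_y\frac{\nu(y)\,J_k(\lambda-y,y)}{x-y}.$

*Proof.* A permutation with $n+1$ in a $(k+1)$-cycle is uniquely a product $(i,n+1)\sigma'$, where $\sigma'\in S_n$ has $i$ in a $k$-cycle. Hence $J^{(n+1)}_{k+1}$ is a sum of $n$ conjugates of $(n,n+1)J_k^{(n)}$ by elements of $S_n$.

Take the trace of the diagonal block belonging to $V_\lambda\subset V_{\lambda+x}$, in Young's orthogonal basis [12]. In this block, $\dim(\lambda-y)$ tableaux have $n$ in the box $y$. On each of them $J_k^{(n)}$ acts by $J_k(\lambda-y,y)$, and the diagonal entry of $(n,n+1)$ is $1/(x-y)$. Dividing the trace by $\dim\lambda$ gives the formula. ∎

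For a Laurent series in $z$, let $[\,\cdot\,]_+$ be the part with nonnegative powers. Set $\deg z=1$.

**Proposition 3.1.** *With $H$ as in (2), there is a series $\varphi\in\mathbb Q[z,q][[u_2,u_3,\dots]]$, homogeneous of degree zero, such that*
$$\varphi=\sum_{k\ge1}u_kL^{k-1}(1),\qquad\text{where}\quad L(f)=\Big[\frac{H}{\varphi}f\Big]_+,\tag{4}$$
*and*
$$A=-[z^{-1}]\,\frac H\varphi.\tag{5}$$

*Proof.* We work over $\Lambda$ and specialize at the end. Define ring homomorphisms $T^\pm$ of $\Lambda[z][[u]]$, fixing $z$ and $u$, by
$$T^\pm p_k=p_k\pm\big((z+1)^k+(z-1)^k-2z^k\big).$$
For $f\in\Lambda$ we have $f(\lambda+x)=(T^+f)(\lambda;x)$ and $f(\lambda-y)=(T^-f)(\lambda;y)$.

Let $D$ be the derivation with $Dp_k=k(k-1)z^{k-2}$. It lowers degrees by 2, and for homogeneous $f\in\Lambda$ the difference $T^\pm f-f$ equals $\pm Df$ plus lower terms. Thus
$$\hat\varphi=\frac{T^+Z}{Z},\qquad\hat\psi=\frac{T^-Z}{Z}$$
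have degree at most zero. Their parts of degree zero are $\varphi:=\exp(DF)$ and $1/\varphi$.

For a polynomial $f$, formula (1) gives
$$Hf=[Hf]_+-\sum_y\frac{\nu(y)f(y)}{z-y}.\tag{6}$$
At an addable box $x$ we have $H(x)=0$, so $\sum_y\nu(y)f(y)/(x-y)=[Hf]_+(x)$. Define
$$j_1=1,\qquad j_{k+1}=\big[H\hat\psi\,T^-j_k\big]_+.$$
Lemma 3.1 and induction give $J_k(\lambda,x)=Z(\lambda)\,j_k(\lambda;x)$. Consequently $\hat\varphi-\sum u_kj_k$ vanishes at every pair $(\lambda,x)$.

Each coefficient of this series in $u$ is a polynomial in $z$ over $\Lambda$. It vanishes identically in $z$ when $\lambda$ has more addable boxes than its degree in $z$. By Subsection 2.3 it is zero, so $\hat\varphi=\sum u_kj_k$.

The series $H$ is homogeneous of degree 1, and $T^-$ preserves leading parts. So $j_k$ has degree at most $k-1$, and its part of that degree is $L^{k-1}(1)$. Taking parts of degree zero gives (4).

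Next, restriction of $V_\lambda$ to $S_{n-1}$ shows that $\sum_y\nu(y)Z(\lambda-y)$ is the normalized trace of $\sum_\sigma\operatorname{fix}(\sigma)\operatorname{wt}(\sigma)\sigma$. Here $\operatorname{fix}(\sigma)$ is the number of fixed points. Dividing by $Z$ and using (6), we get
$$-[z^{-1}]\,H\hat\psi=R_2-\sum_{k\ge2}ku_k\frac{\partial\log Z}{\partial u_k}.$$
Taking parts of degree 2 and comparing with (3) gives (5). ∎

By homogeneity, each coefficient of $\varphi$ in $z$ and $q$ is a polynomial in the $u_k$. We may therefore substitute complex numbers for the $u_k$. The result is the *unique* solution of (4) in $\mathbb C[[z,q]]$ with constant term 1. Indeed, with $\deg z=1$ and $\deg q=2$, each homogeneous part of the right side involves only lower parts of $\varphi$.

## 4. Closed Forms

### 4.1. The Complete Problem

Only finitely many $t_k$ occur in a given degree. So we may fix $Q\ge2$ and set $t_k=0$ for $k>Q$. Let
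$$U(y)=y-t_2y^2-\dots-t_Qy^Q=\sum_{k=1}^Qu_ky^k.$$
Let $P(w)$ be a polynomial with $P(0)=0$ and $P'(0)$ invertible, and let $\omega$ be its compositional inverse. Define
$$m_j=\sum_{i\ge1}\binom{2i}{i}q^i\,[x^{2i}]\,\omega(x)^j,\qquad Y(w)=w\exp\Big(-\sum_{j\ge1}\frac{m_j}{jw^j}\Big).$$
We impose the condition that
$$U(Y(w))-P(w)\quad\text{contains no positive power of }w.\tag{7}$$
Every $m_j$ is divisible by $q$. Hence (7) determines $P=U+O(q)$ recursively in powers of $q$. This polynomial has degree $Q$ and leading coefficient $u_Q$.

**Theorem 4.1.** *The generating function of rooted balanced diagrams is*
$$A=-[w^{-1}]\,Y(w)P'(w).$$

*Proof.* The coefficients in $q$ of both sides are polynomials in the $t_k$. We may therefore take the $t_k$ to be complex numbers with $t_Q\ne0$. By the Implicit Function Theorem, $P$ is analytic in $q$ near zero.

Fix a small $\rho>0$ such that $\omega$ is analytic near $|z|\le\rho$ for all small $q$. Take $q>0$ so small that $I=[-2\sqrt q,2\sqrt q]$ lies inside this disk. Since $\tau$ has mass one,
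$$Y(w)=\exp\int\log\big(w-\omega(x)\big)\,d\tau(x)$$
is single-valued, analytic and nonzero outside the arc $\omega(I)$.

Let $w_1,\dots,w_Q$ be the roots of $P(w)=z$, and put $Y_i=Y(w_i)$. The elementary symmetric functions $e_j(z)$ of $Y_1,\dots,Y_Q$ are analytic outside $I$.

As $z\to\infty$, condition (7) gives $U(Y_i)=z+O(1)$. So the $Y_i$ differ from the $Q$ roots of $U(y)=z$ by $O(|z|^{-(Q-1)/Q})$. It follows that
$$(-1)^ju_Qe_j(z)=u_{Q-j}+O(1/z),\qquad1\le j<Q.\tag{8}$$
Also $\prod_iw_i=(-1)^{Q-1}z/u_Q$ and $\prod_i(1-\omega(x)/w_i)=1-x/z$. By (2),
$$(-1)^{Q-1}u_Qe_Q(z)=H(z).\tag{9}$$

For $|z|\le\rho$, take $w_1=\omega(z)$. This is a simple root, so the other roots avoid $\omega(I)$ even when $z\in I$. Hence the functions
$$c_j(z)=(-1)^ju_Q\,e_j(Y_2,\dots,Y_Q),\qquad0\le j<Q,$$
are analytic on the whole disk. By (9),
$$\tilde\varphi:=c_{Q-1}=\frac H{Y_1}=\exp\int\log\frac{z-x}{\omega(z)-\omega(x)}\,d\tau(x).$$
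This function is analytic in $(z,q)$ and equals 1 at the origin.

On the circle $|z|=\rho$ we have $(-1)^ju_Qe_j=c_j-Y_1c_{j-1}$. Take the nonnegative parts of the Laurent expansions and use (8). This gives
$$c_0=u_Q,\qquad c_j=u_{Q-j}+\Big[\frac H{\tilde\varphi}\,c_{j-1}\Big]_+\quad(1\le j<Q).$$
Iterating shows that $\tilde\varphi=c_{Q-1}$ satisfies (4). Expansion in $q$ on this circle commutes with $[\,\cdot\,]_+$, so the Taylor series of $\tilde\varphi$ satisfies (4) formally. By uniqueness, $\tilde\varphi=\varphi$. Now (5) gives
$$A=-\frac1{2\pi i}\oint_{|z|=\rho}Y(\omega(z))\,dz=-\frac1{2\pi i}\oint Y(w)P'(w)\,dw.$$
The last contour encloses $\omega(I)$ and can be moved to infinity. ∎

### 4.2. The Generic Problem

A 4-valent balanced diagram has $2d-2$ vertices, which is an even number. We may thus take $Q=2$ and $t_2=-1$. Then $A(q)=\sum a_dq^d$ and $U(y)=y+y^2$.

Write $P=v^2-b$ with $v=w+\sqrt b$, where $b=\frac14+O(q)$. Then $\omega(x)=\sqrt{b+x}-\sqrt b$, and
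$$Y=v\exp\Big(-\sum_{j\ge1}\frac{M_j}{jv^j}\Big),\qquad M_j=\int(b+x)^{j/2}\,d\tau(x).$$
Since $U(Y)=v^2+(1-2M_1)v+O(1)$, condition (7) says that $M_1=\frac12$. Clearly $M_2=b$. Theorem 4.1 gives
$$A=-2[v^{-2}]\,Y=\tfrac23M_3-M_1M_2+\tfrac13M_1^3=\tfrac23M_3-\tfrac b2+\tfrac1{24}.$$
Regard $M_3$ as a function of $b$ and $q$. We have $\partial_bM_3=\frac32M_1=\frac34$, so the terms containing $db/dq$ cancel and $A'(q)=\frac23\partial_qM_3$.

Introduce the hypergeometric series
$$\theta(r)={}_2F_1\big(-\tfrac14,\tfrac14;1;64r\big)=1-\sum_{k\ge1}\binom{4k}{2k}\binom{2k}{k}\frac{r^k}{4k-1},$$
$$\Phi(r)={}_2F_1\big(\tfrac14,\tfrac34;2;64r\big)=\sum_{k\ge0}\binom{4k}{2k}\binom{2k}{k}\frac{r^k}{k+1}.$$
Put $X=q/(16b^2)$. The binomial theorem and the moments of $\tau$ give
$$M_1=\sqrt b\,\theta(X),\qquad\partial_qM_3=\frac{3\,\Phi(X)}{4\sqrt b}.$$
The equation $M_1=\frac12$ becomes $\theta(X)=1/(2\sqrt b)$, and so $X=q\,\theta(X)^4$. Finally, the Lagrange–Bürmann formula gives the coefficients. We have proved the following.

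**Theorem 4.2.** *Let $X(q)$ be the power series solution of $X=q\,\theta(X)^4$. Then*
$$\sum_{d\ge1}d\,a_d\,q^{d-1}=\theta(X)\,\Phi(X).$$
*For $d\ge2$, the number of rooted shapes of generic rational maps of degree $d$ is*
$$a_d=\frac1{d(d-1)}\,[r^{d-2}]\;(\theta\Phi)'(r)\;\theta(r)^{4d-4}.$$

The first values are as follows.

| $d$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $a_d$ | 1 | 8 | 113 | 2104 | 46168 |

## 5. Asymptotic Behavior

The series $X(q)$ has coefficients of both signs, so we locate its singularities directly. Set
$$q_c=\frac{\pi^4}{4096},\qquad\Delta_\eta=\big\{q:\ |q|<(1+\eta)q_c,\ q\ne q_c,\ |\arg(q-q_c)|>\pi/3\big\}.$$

**Lemma 5.1.** *For some $\eta>0$, the function $X(q)$ is analytic in $\Delta_\eta$ and satisfies $64X\notin[1,\infty)$ there. Moreover, $64X\to1$ as $q\to q_c$ in $\Delta_\eta$.*

*Proof.* Write $X=1/(64c^2)$ and define $g(c)=c\,\theta\big(1/(64c^2)\big)^2$. This is an odd function, analytic outside $[-1,1]$, with a simple pole at infinity. The equation for $X$ becomes $q=1/(64g(c)^2)$. For $c\notin(-\infty,1]$ we have
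$$g(c)=\Big(\frac1\pi\int_0^\pi\sqrt{c+\cos\alpha}\,d\alpha\Big)^2.$$
So $g$ extends continuously to the two sides of $[-1,1]$, with values $(f(c)\pm if(-c))^2$, where
$$f(c)=\frac1\pi\int_0^\pi\sqrt{\max(c+\cos\alpha,0)}\,d\alpha.$$
Put $k^2=(1+c)/2$. The substitution $\sin(\alpha/2)=k\sin\beta$ gives
$$f(c)=\frac{2\sqrt2}\pi\,k^2\int_0^{\pi/2}\frac{\cos^2\beta\,d\beta}{\sqrt{1-k^2\sin^2\beta}}\le k^2f(1),\qquad f(1)=\frac{2\sqrt2}\pi.$$
Thus $f(c)+f(-c)\le f(1)$. Every boundary value of $g$ is therefore the square of a point of
$$K=\{v:\ |\operatorname{Re}v|+|\operatorname{Im}v|\le f(1)\}.$$

The set $\{v^2:v\notin K\}$ is connected, unbounded and disjoint from the boundary values. By the argument principle, $g$ takes each value in it exactly once. The inverse function is odd. Hence $X$ is an analytic function of $q=1/(64v^4)$ for $v\notin K$, including $v=\infty$, and $64X\notin[1,\infty)$.

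The square $K$ lies in the disk $|v|\le f(1)$ and meets its boundary only at the four corners, where it has right angles. Since $q_c=1/(64f(1)^4)$, the domain just obtained contains some $\Delta_\eta$.

As $q\to q_c$, we may choose $v\to f(1)$, and then $c$ stays bounded. On the slit, $g$ takes the value $f(1)^2$ only at $c=1$. It cannot take this value off the slit: $g$ is an open map, and slightly larger real values are already attained at real $c>1$ near 1. Therefore $c\to1$. ∎

**Theorem 5.1.** *As $d\to\infty$,*
$$a_d\sim\frac{\pi^2}{128}\,\frac{(8/\pi)^{4d}}{d^3(\log d)^2}.$$

*Proof.* Put $\varepsilon=1-64X$, $\ell=\log(64/\varepsilon)$ and $\delta=1-q/q_c$. The expansion of ${}_2F_1(a,b;a+b+1;z)$ at $z=1$ [4, (15.8.10)] gives
$$\theta(X)=\frac{2\sqrt2}\pi\Big(1+\frac{\varepsilon(\ell-3)}{16}+O(\varepsilon^2\ell)\Big),\qquad\Phi(X)=\frac{8\sqrt2}{3\pi}\Big(1-\frac{\varepsilon(3\ell-13)}{16}+O(\varepsilon^2\ell)\Big).$$
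These are convergent series in $\varepsilon$ and $\varepsilon\ell$, so they may be differentiated term by term. From $q=X/\theta(X)^4$ and $A'=\theta\Phi$ we obtain
$$\delta=\frac{\varepsilon(\ell+1)}4+O(\varepsilon^2\ell^2),\qquad A'=\frac{32}{3\pi^2}\Big(1-\frac\delta2+\frac{3\varepsilon}4+O(\varepsilon^2\ell^2)\Big).$$

The first relation gives $\ell\sim\log(1/\delta)$, $d\delta/d\varepsilon\sim\ell/4$ and $d^2\delta/d\varepsilon^2\sim-1/(4\varepsilon)$. Therefore
$$\frac{d^2\varepsilon}{d\delta^2}\sim\frac{16}{\varepsilon\ell^3}\sim\frac4{\delta\log^2(1/\delta)}.$$
The error term in $A'$ has a bounded second derivative with respect to $\delta$. So, as $q\to q_c$ in $\Delta_\eta$,
$$q_c^2A'''(q)\sim\frac{32}{\pi^2}\cdot\frac1{\delta\log^2(1/\delta)}.$$
By Lemma 5.1 the transfer theorem of Flajolet and Odlyzko [5] applies, and it yields
$$d(d-1)(d-2)\,a_d\,q_c^{\,d-1}\sim\frac{32}{\pi^2(\log d)^2}.$$
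Since $32q_c/\pi^2=\pi^2/128$ and $1/q_c=(8/\pi)^4$, the theorem follows. ∎

The growth rate $(8/\pi)^4\approx42.05$ is transcendental. A series with rational coefficients that satisfies a linear differential equation with polynomial coefficients has only algebraic singular points. So $A$ satisfies no such equation.

## 6. Related Counting Problems

Let $\Gamma$ be a 4-valent diagram with $d$ faces of each colour. Place a vertex in each blue face, and draw an edge through each vertex of $\Gamma$. This gives a planar map $G$ with $d$ vertices and $2d-2$ edges, whose faces are the white faces of $\Gamma$. This is the usual medial correspondence, and it is a bijection on rooted objects.

### 6.1. Unrooted Shapes

**Corollary 6.1.** *The number of unrooted shapes of generic rational maps of degree $d$ is asymptotic to*
$$\frac{\pi^2}{512}\,\frac{(8/\pi)^{4d}}{d^4(\log d)^2}.$$

*Proof.* A shape without symmetries has $4d-4$ rootings. A nontrivial symmetry is a rotation of $G$. The quotient is a planar map with at most $d$ edges, where a half-edge counts as an edge. The map $G$ is determined by this quotient, the two cells on the axis, and the order of the rotation.

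There are $O(12^d)$ planar maps with at most $d$ edges [15], so there are $O(d^3\,12^d)$ symmetric shapes. This is negligible, since $12<(8/\pi)^4$. ∎

### 6.2. Unions of Two Spanning Trees

**Corollary 6.2.** *For $d\ge2$, the number of rooted planar maps with $d$ vertices whose edges can be partitioned into two spanning trees is $a_d$.*

*Proof.* By the theorem of Nash-Williams [11], a graph with $d$ vertices and $2d-2$ edges has such a partition if and only if every set of $s\ge1$ vertices spans at most $2s-2$ edges. We show that this is condition (H) for the blue faces, that is, for the vertices of $G$.

Assume (H), and let $G'$ be a connected induced submap with $s$ vertices. Each face of $G'$ contains more faces of $G$ than it has vertices of $G$ in its interior. Summing shows that $G'$ has at most $s$ faces. By Euler's formula it has at most $2s-2$ edges. Disconnected subgraphs are handled componentwise.

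Conversely, assume the edge bound, and delete a nonempty proper set $C$ of vertices. Put $s=d-|C|$. Applying the bound to each component and using Euler's formula, we see that the remaining plane graph has at most $s$ faces. At least one of them contains a deleted vertex, so at most $s-1$ faces of $G$ avoid $C$. Hence $|N(C)|\ge|C|+1$. ∎

This description allows a check by hand. For $d=3$ there are two maps, each with four rootings. For $d=4$ there are 43 rooted maps with one block, 48 with two blocks and 22 with three blocks. The totals 8 and 113 agree with Theorem 4.2.

### 6.3. Higher Multiplicities

Theorem 4.1 determines the number of shapes for every list of critical multiplicities, but we have obtained asymptotics only in the generic case. We do not know whether the order $C^d\,d^{-3}(\log d)^{-2}$ persists for other families of vertex degrees.
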